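\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{color,colortbl}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mk}{\cellcolor[gray]{.75}}

\title{A short proof of the existence theorem\\ for omniversal Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Latin square of order $n$ is \emph{omniversal} if every integer from
$\lceil n/2\rceil$ to $n$ is the length of one of its maximal partial
transversals. Evans, Mammoliti and Wanless, building on work of Evans for odd
orders, proved that such a square exists precisely when $n\notin\{3,4\}$ and
$n\not\equiv2\pmod4$.

We give a short proof of the whole theorem, odd orders included, that assumes
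no earlier result on transversals and needs no computation. Each construction
starts from one partial transversal and lengthens it by replacements that do
not interfere with each other. The same replacements also yield, for
$n\equiv2\pmod4$, a square in which only one length is missing.
\end{abstract}

\section{Introduction}\label{s:intro}

We regard a Latin square of order $n$ as a set of $n^2$ \emph{triples}
$(r,c,s)$, each recording that row $r$ and column $c$ meet in the symbol $s$.
Rows, columns and symbols are all called \emph{lines}, and a triple \emph{uses}
the three lines that it names. A \emph{partial transversal} is a set of triples
that uses no line twice, and its \emph{length} is its cardinality. It is a
\emph{transversal} if its length is $n$, and it is \emph{maximal} if no triple
can be added to it. See \cite{Wan} for background.

If a maximal partial transversal has length $\ell<n$, then an unused row meets
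the unused columns in $n-\ell$ different symbols, all of which must be used.
Hence the length of any maximal partial transversal satisfies
\begin{equation}\label{e:range}
\lceil n/2\rceil\le\ell\le n.
\end{equation}
Following \cite{EMW}, we call a Latin square \emph{omniversal} if its maximal
partial transversals attain every length in \eqref{e:range}, and
\emph{near-omniversal} if they miss exactly one.

For $n\ge5$, Best, Marbach, Stones and Wanless \cite{BMSW} showed that each
length in \eqref{e:range} occurs in some square of order $n$. Evans \cite{Eva}
obtained all of the lengths in a single square for each odd $n\ne3$. Evans,
Mammoliti and Wanless \cite[Thm~1.2]{EMW} then settled the even orders, which
completed the following theorem.

\begin{thm}\label{t:main}
The orders of omniversal Latin squares are exactly the positive integers $n$
with $n\notin\{3,4\}$ and $n\not\equiv2\pmod4$.
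\end{thm}

They also proved a companion result \cite[Thm~1.3]{EMW}.

\begin{thm}\label{t:near}
Every positive integer $n\equiv2\pmod4$ is the order of a near-omniversal
Latin square.
\end{thm}

Our purpose is to give a short, self-contained proof of Theorem~\ref{t:main}.
In the existing proof, the odd orders are quoted from the 21-page paper
\cite{Eva}. The multiples of $4$ are handled in \cite{EMW} by four families of
partial transversals, together with separate arguments for several extreme
lengths, most of which appeal to the existence theorem for transversals of
abelian groups. We need one family for odd orders and one for multiples of $4$.
In each case at most one length is left over. Theorem~\ref{t:near} then takes
only a few more lines.

A \emph{subsquare} is a submatrix that is a Latin square in its own right. An
\emph{intercalate} is a subsquare of order $2$, and to \emph{turn} it is to
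interchange its two symbols in its four cells. Squares that differ only by
renaming rows, columns and symbols are \emph{isotopic}; they have maximal
partial transversals of the same lengths.

Several of our ingredients come from earlier work. The use of a large subsquare
to force maximality is found in \cite{BMSW,Wan}. Evans \cite{Eva} built his
squares of order $2m+1$ from cyclic squares of orders $m$ and $m+1$, and we too
combine squares of those orders. From \cite{EMW} we take the parity argument in
Theorem~\ref{t:none}, the idea of turning an intercalate in a Cayley table, and
the idea of trading one triple for three while keeping a fixed set of lines in
use. Indeed, when $8\nmid n$ our squares of even order are isotopic to theirs.
The simplification has two sources. For odd orders, we label the blocks of the
square to suit the replacements that we intend to make. For even orders, we
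keep one family of partial transversals fixed and move the intercalate, which
changes the square only by an isotopy.

Section~\ref{s:omni} contains the proof of Theorem~\ref{t:main}. It treats
non-existence, odd orders and multiples of $4$ in turn.
Theorem~\ref{t:near} is proved in Section~\ref{s:near}.

\section{The orders of omniversal Latin squares}\label{s:omni}

We begin with the excluded orders.

\begin{thm}\label{t:none}
If $n\in\{3,4\}$ or $n\equiv2\pmod4$, then no Latin square of order $n$ is
omniversal.
\end{thm}

\begin{proof}
Let $\{(r_1,c_1,s_1),(r_2,c_2,s_2)\}$ be a partial transversal of a square of
order $3$. The third symbol occupies the cells $(r_1,c_2)$ and $(r_2,c_1)$, so
it also occurs where the unused row and column meet. Thus no maximal partial
transversal has length $2$.

Now suppose that $L$ is omniversal of order $2k$, and let $T$ be a maximal
partial transversal of length $k$. Write
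\[
L=\left(\begin{array}{c|c}A&B\\ \hline C&D\end{array}\right),
\]
where $A$ is formed by the rows and columns of $T$. By maximality, $D$ is a
subsquare on the $k$ symbols of $T$. These symbols are therefore absent from
$B$ and $C$, and they fill $A$. So $T$ is a transversal of the subsquare $A$,
which forces $k\ne2$. Also, $L$ has a transversal. If it has $a$ triples in
$A$, then it has $k-a$ in $B$ and hence $a$ in $D$. Counting the symbols of $T$
in it gives $k=2a$, so $k$ is even.
\end{proof}

For odd orders we need an auxiliary square. It will be either a cyclic square
or the standard prolongation of one.

\begin{lem}\label{l:aux}
For every $m\ge2$ there is a Latin square, with rows and columns indexed by
$\Z_{m+1}$, that has a constant main diagonal and a transversal through all of
the cells $(-i,i)$ with $0\le i\le m/2$.
\end{lem}

\begin{proof}
If $m$ is even, put $j-i$ in cell $(i,j)$. The cells $(-i,i)$, for
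$i\in\Z_{m+1}$, form a transversal.

If $m$ is odd, first index the rows and columns by $\Z_m\cup\{\infty\}$. Put
$\infty$ on the main diagonal, $2i$ in the cells $(i,\infty)$ and $(\infty,i)$
for $i\in\Z_m$, and $i+j$ in every other cell $(i,j)$. This is a Latin square
in which $(\infty,\infty)$ and the cells $(i,i+1)$, for $i\in\Z_m$, form a
transversal. Now rename the row and column indices $\infty,1,2,3,4,\dots,m$ as
$0,-1,1,-2,2,\dots,-(m+1)/2$. Cell $(2i-1,2i)$ becomes $(-i,i)$ for
$1\le i\le m/2$.
\end{proof}

In particular, for each order at least $3$ there is a Latin square with a
transversal. The next construction is illustrated in Figure~\ref{f:seven}.

\begin{figure}[htb]
\small
\setlength{\arraycolsep}{3.5pt}
\[
\begin{array}{|cccc|ccc|}
\hline
\mk0&2'&1'&3'&1&2&3\\
2'&1&\mk3'&1'&2&3&0\\
1'&3'&2&\mk2'&3&0&1\\
3'&\mk1'&2'&3&0&1&2\\
\hline
3&0&1&2&1'&3'&2'\\
2&3&0&1&3'&2'&1'\\
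1&2&3&0&2'&1'&3'\\
\hline
\end{array}
\qquad
\begin{array}{|cccc|ccc|}
\hline
0&2'&1'&3'&\mk1&2&3\\
2'&1&\mk3'&1'&2&3&0\\
1'&3'&2&\mk2'&3&0&1\\
3'&\mk1'&2'&3&0&1&2\\
\hline
\mk3&0&1&2&1'&3'&2'\\
2&3&0&1&3'&2'&1'\\
1&2&3&0&2'&1'&3'\\
\hline
\end{array}
\qquad
\begin{array}{|cccc|ccc|}
\hline
\mk0&2'&1'&3'&1&2&3\\
2'&1&\mk3'&1'&2&3&0\\
1'&3'&2&\mk2'&3&0&1\\
3'&1'&2'&3&0&\mk1&2\\
\hline
3&0&1&2&\mk1'&3'&2'\\
2&\mk3&0&1&3'&2'&1'\\
1&2&3&0&2'&1'&3'\\
\hline
\end{array}
\]
\caption{Lengths $4$, $5$ and $6$ in a square of order $7$, with rows and
columns listed as $0,1,2,3,1',2',3'$. The main diagonal gives length $7$.}
\label{f:seven}
\end{figure}

\begin{thm}\label{t:odd}
For every $m\ge2$, some Latin square of order $2m+1$ is omniversal.
\end{thm}

\begin{proof}
Let $h=\lfloor m/2\rfloor$. We label the lines by the elements of $\Z_{m+1}$
and by $m$ further labels $1',\dots,m'$. In the square of Lemma~\ref{l:aux},
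name the off-diagonal symbols $1',\dots,m'$ in such a way that cell $(-i,i)$
holds $(2i-1)'$ for $1\le i\le h$. Then overwrite each diagonal cell $(i,i)$
with $i$, and call the resulting array $A$. Let $D$ be a Latin square on the
labels $1',\dots,m'$ that contains every triple $(d',d',d')$; this is just a
relabelled square with a transversal. When $m=2$ we ask only that $D$ contain
$(1',1',1')$. Define
\[
L=A\cup D\cup
\big\{(i,d',i+d),\ (d',i,i-d):\ i\in\Z_{m+1},\ 1\le d\le m\big\}.
\]
Each row and column gets every primed symbol from $A$ or $D$, and every
unprimed symbol from the diagonal of $A$ or from the last set. So $L$ is a
Latin square.

Call the unprimed rows, the unprimed columns and the primed symbols
\emph{essential}. A triple in a primed row and a primed column lies in $D$, so
every triple uses an essential line. Hence any partial transversal that uses
all of the essential lines is maximal.

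The transversal from Lemma~\ref{l:aux} meets the diagonal only in cell $(0,0)$.
It therefore becomes a partial transversal $U$ of $L$, of length $m+1$, which
uses the essential lines, the symbol $0$ and nothing else. Consider the
following replacements of triples of $U$:
\begin{align*}
R_0:&\quad(0,0,0)\ \longmapsto\ (0,1',1),\ (1',0,-1);\\
R_i:&\quad(-i,i,(2i-1)')\ \longmapsto\ (-i,(2i)',i),\ ((2i)',i,-i),\
((2i-1)',(2i-1)',(2i-1)'),
\end{align*}
where $1\le i\le h$. Each leaves every essential line used exactly once. The
other lines brought in by $R_i$ are the rows and columns $(2i-1)'$ and $(2i)'$
and the symbols $\pm i$. As $2h\le m$, these are all distinct for
$1\le i\le h$. The lines brought in by $R_0$ are among those brought in by
$R_1$.

We may thus perform any of $R_2,\dots,R_h$, each of which adds $2$ to the
length, together with at most one of $R_0$ and $R_1$, which add $1$ and $2$
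respectively. This gives maximal partial transversals of all lengths from $m+1$
to $m+1+2h$. If $m$ is even then we are done. If $m$ is odd then only length
$2m+1$ remains, and the main diagonal of $L$ is a transversal.
\end{proof}

We turn to squares of even order $2k$, where $k\ge2$, and now put
$h=\lfloor k/2\rfloor$. Let $G_k$ be the Cayley table of $\Z_k\times\Z_2$,
writing $i$ for $(i,0)$ and $i'$ for $(i,1)$. For $r,c\in\Z_k$, the rows $r,r'$
and columns $c,c'$ meet in an intercalate $I_{r,c}$, whose triples we say have
\emph{offset} $c-r$. Let $L_{r,c}$ be the square obtained from $G_k$ by turning
$I_{r,c}$. Its four new triples are
\[
(r,c,s'),\quad(r,c',s),\quad(r',c,s),\quad(r',c',s'),
\qquad\text{where }s=r+c.
\]

\begin{lem}\label{l:turn}
For fixed $k$, the squares $L_{r,c}$ are all isotopic. A partial transversal of
$L_{r,c}$ is maximal if it uses column $c'$ and every unprimed line.
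\end{lem}

\begin{proof}
Adding $r$, $c$ and $r+c$ to the rows, columns and symbols, respectively, takes
$L_{0,0}$ to $L_{r,c}$. The only triple of $L_{r,c}$ with no unprimed line is
$(r',c',(r+c)')$, which lies in column $c'$.
\end{proof}

So we are free to choose a different $(r,c)$ for each length. For an integer
$i$ with $1\le i<k/2$, to \emph{split at $i$} is to make the replacement
\begin{equation}\label{e:split}
(i,i,2i)\ \longmapsto\ (i,i',(2i)'),\ ((i-1)',i,(2i-1)'),\
((i+h)',(i-h)',2i).
\end{equation}
The three new triples belong to $G_k$, have offset $0$ or $1$, and together use
the same unprimed lines as the old one. As $i$ varies, no primed line occurs
twice in \eqref{e:split}. Indeed, the indices of the primed rows, columns and
symbols satisfy, respectively,
\[
0\le i-1<h<i+h<k,\qquad -h<i-h\le0<i\le h,\qquad 0<2i-1<2i<k.
\]

\begin{thm}\label{t:even}
If $k=2h\ge4$, then the square $L_{0,0}$ of order $4h$ is omniversal.
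\end{thm}

\begin{proof}
We start from a standard partial transversal of the Cayley table of $\Z_{2h}$,
\[
N=\{(i,i,2i):1\le i<h\}\cup\{(i,i+1,2i+1):h\le i<2h\}.
\]
It uses every unprimed line except row $0$, column $h$ and symbol $0$. Hence
\[
T_0=N\cup\big\{(0,0',0'),\ ((h-1)',h,(-1)'),\ (h',h',0)\big\}
\]
is a partial transversal of $G_k$ that uses every unprimed line. Its primed
lines are the rows $(h-1)',h'$, the columns $0',h'$ and the symbols $0',(-1)'$,
none of which occurs in \eqref{e:split} for $1\le i<h$. So for $0\le t<h$ we
may split at $1,\dots,t$ to get a partial transversal $T_t$ of $G_k$ of length
$2h+2t+2$. It uses column $0'$ and every unprimed line, and its triples have
offset $0$ or $1$. This paragraph is also valid for $h=1$, so taking $t=h-1$
shows that $G_k$ has a transversal for every even $k\ge2$.

Since $k>2$, the intercalate $I_{1,0}$, of offset $-1$, is disjoint from $T_t$.
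By Lemma~\ref{l:turn}, $T_t$ is a maximal partial transversal of $L_{1,0}$.
This gives the lengths $2h+2,2h+4,\dots,4h$.

Next, replace the two triples $(0,0',0')$ and $(h',h',0)$ of $T_t$ by
$(0,0',0)$. The other triples of $T_t$ avoid the symbols $0$ and $0'$, so they
lie outside $I_{0,0}$. The result is therefore a partial transversal of
$L_{0,0}$, and it is maximal by Lemma~\ref{l:turn}. This gives the lengths
$2h+1,2h+3,\dots,4h-1$.

It remains to obtain length $2h$. Let $H=\{i,i':i\text{ even}\}$, a subgroup of
index $2$ that is isomorphic to $\Z_h\times\Z_2$. Let $A$ and $D$ be the
submatrices of $L_{0,0}$ on $H\times H$ and $(H+1)\times(H+1)$. The turned
intercalate lies inside $A$, so both are subsquares with symbol set $H$. Hence
a transversal of either one is maximal in $L_{0,0}$. If $h$ is even, then $D$
has a transversal because it is isotopic to $G_h$. If $h$ is odd, then there is
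an isomorphism $H\to\Z_{2h}$, and it sends the unique involution $0'$ to $h$.
It identifies $A$ with the Cayley table of $\Z_{2h}$ in which the intercalate
on rows and columns $\{0,h\}$ has been turned. As $h>1$, the set $N$ avoids
that intercalate, so $N\cup\{(0,h,0)\}$ is a transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:none} shows that the conditions are necessary. The square of
order $1$ is omniversal, Theorem~\ref{t:odd} covers the odd orders $n\ge5$, and
Theorem~\ref{t:even} covers the multiples of $4$ with $n\ge8$.
\end{proof}

\section{Near-omniversal squares of singly even order}\label{s:near}

The squares $L_{r,c}$ and the replacements \eqref{e:split} also work when $k$
is odd.

\begin{proof}[Proof of Theorem~\ref{t:near}]
A square of order $2$ attains length $1$ but not length $2$. So let $n=2k$ with
$k=2h+1\ge3$. Then $T_0=\{(i,i,2i):i\in\Z_k\}$ uses each unprimed line exactly
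once. For $0\le t\le h$, splitting at $1,\dots,t$ gives a partial transversal
$T_t$ of $G_k$, of length $k+2t$, that still uses every unprimed line.

If $t\ge1$, then $T_t$ uses column $1'$. It has no triple of offset $-1$, so it
is a maximal partial transversal of $L_{2,1}$ by Lemma~\ref{l:turn}.

For every $t$, the row $h'$, column $(-h)'$ and symbol $0'$ are unused by
$T_t$. The only triple of $T_t$ with symbol $0$ or $0'$ is $(0,0,0)$, so $T_t$
is disjoint from $I_{h,-h}$. Hence $T_t\cup\{(h',(-h)',0')\}$ is a maximal
partial transversal of $L_{h,-h}$, of length $k+2t+1$.

Thus $L_{0,0}$ attains every length from $k+1$ to $2k$. By
Theorem~\ref{t:none} it must miss length $k$.
\end{proof}

\section{Concluding remarks}

The exceptional orders $3$ and $4$ are visible in the constructions. The
replacement $R_0$ needs $1\ne-1$ in $\Z_{m+1}$, and keeping the intercalate
away from $T_t$ needs $1\ne-1$ in $\Z_k$. These conditions fail for $2m+1=3$
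and for $2k=4$.

We have not considered the separate results of \cite{EMW} on unmodified Cayley
tables, some of which rest on computation. Nor have we addressed the question,
raised there, of whether near-omniversal squares exist for large orders
$n\not\equiv2\pmod4$.

\end{document}
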